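\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{The Corona Problem with Unbounded Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\noi}{\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}

\theoremstyle{plain}
\newtheorem{mthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}
\newtheorem*{ex}{\sc Example}

\begin{document}
\maketitle

\section{Introduction}

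Let $g_1,\dots,g_k$ be holomorphic functions on the unit ball $\B\subset\C^n$ that are jointly bounded away from zero. The corona problem asks for holomorphic $h_1,\dots,h_k$ with $\sum g_jh_j=1$ that behave no worse than the $g_j$. For bounded data much is known. Carleson \cite{car} found bounded solutions when $n=1$, and Pan, Wang and Yu \cite{pwy} have recently shown that there may be none when $n\ge2$. Solutions in the Hardy spaces always exist, by work of Amar \cite{amar} and of Andersson and Carlsson \cite{ac}. Costea, Sawyer and Wick \cite{csw} treated multipliers of the Drury--Arveson space.

In these results the data are multipliers of the space in which one solves. One can ask instead what happens when the data are merely elements of that space. For a single function this is the reciprocal problem of Zhu, which is trivial in the Hardy and Bergman spaces and delicate in smoother ones; see Richter and Sunkes \cite{rs} and Cao, He and Zhang \cite{chz}. For two or more functions it is not trivial even in a Bergman space of the disk. The obvious smooth solution is bounded, but the correction that makes it holomorphic involves multiplying by the data, in general several times.

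In this paper we treat the case of two or more functions. We find the critical integrability exponent for the solutions in all Hardy and Bergman spaces of the ball. We also show that two functions already suffice to force the solutions out of the space of the data, and that this persists in smoother spaces, the Drury--Arveson space among them.

\begin{defn}
A \emph{corona datum} is a holomorphic map $g:\B\to\C^k$ with $\inf_\B|g|>0$. A \emph{solution} for $g$ is a holomorphic map $h:\B\to\C^k$ with $g\cdot h:=\sum g_jh_j=1$. We say that $g$ or $h$ lies in a function space if its components do.
\end{defn}

We write $H^p$ for the Hardy space. Following \cite{zz}, for $0<p<\infty$ and real $\alpha$ we let $A^p_\alpha$ be the space of holomorphic $f$ with
\[
\int_\B|R^mf|^p(1-|z|^2)^{\alpha+mp}\,dV<\infty .
\]
Here $R$ is the radial derivative and $m\ge0$ is any integer with $\alpha+mp>-1$. For $\alpha>-1$ these are the weighted Bergman spaces.

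Our main results are the following.

\begin{mthm}\label{one}
Let $X^p$, $0<p<\infty$, denote either $H^p$ or $A^p_\alpha$ with a fixed $\alpha>-1$. Let $k\ge2$ and
\[
q=\min(n,k-1).
\]
\begin{enumerate}
\item[(a)] Every corona datum $g=(g_1,\dots,g_k)$ in $X^p$ has a solution that lies in $X^s$ for all $s<p/q$.
\item[(b)] Some corona datum $g=(g_1,\dots,g_k)$ in $X^p$ has no solution in $X^s$ for any $s>p/q$.
\end{enumerate}
\end{mthm}

\begin{mthm}\label{two}
Let $n\ge1$ and $0<p<\infty$, and let $X$ be either $H^p$ or $A^p_\alpha$ with $\alpha>-n-1$. Then some corona datum $(g_1,g_2)$ in $X$ has no solution in $X$.
\end{mthm}

The number $q$ is the one in Skoda's division theorem \cite{skoda}. For $\alpha\ge0$, that theorem and H\"older's inequality give solutions in $A^s_\alpha$ when $1/s>q/p+1/2$. Theorem \ref{one} removes the term $1/2$ and shows that the term $q/p$ must stay. For Hardy spaces of the disk, (a) follows from the known theorems on ideals of $H^\infty$ (see \cite{t07}) after dividing by an outer function. The closest work on the ball that we know is that of Amar and Bruna \cite{ab}, who, following \cite{abn}, find $H^p$ solutions for bounded data that need not be bounded below.

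The proof of (a) uses H\"ormander's Koszul complex \cite{hor}, the kernels of Berndtsson and Andersson \cite{ba}, and Wolff's integration by parts, as does \cite{ac}. The point is to estimate all the Koszul forms by the curvature of the weight $\log(1+|g|^2)$, so that they cost only logarithms of the data. Theorem \ref{two} rests on Treil's lower bound for the corona constant of the disk \cite{t02}. We show that a small perturbation of high frequency turns his obstruction, which concerns the supremum norm, into an obstruction in the norm of $X$.

\begin{rmk}
For $\alpha<-n-1$ and $p\ge1$, the space $A^p_\alpha$ is a Banach algebra with spectrum $\overline\B$, so the conclusion of Theorem \ref{two} is false there. We do not decide the borderline $\alpha=-n-1$, nor the endpoint $s=p/q$ in Theorem \ref{one} when $q\ge2$.
\end{rmk}

\tableofcontents

\section{Corollaries of Theorems \ref{one} and \ref{two}}

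\begin{ex}
When $q=1$, Theorem \ref{two} supplies the endpoint in Theorem \ref{one}, since a datum may be padded with zeros.

\begin{cor}
Let $X^p$ be as in Theorem \ref{one}, and suppose that $k=2$, or that $n=1$ and $k\ge2$. Then every corona datum $(g_1,\dots,g_k)$ in $X^p$ has a solution in $X^s$ if and only if $s<p$.
\end{cor}
\end{ex}

\begin{ex}
The Drury--Arveson space is $H^2_n=A^2_{-n}$. Thus the theorem of \cite{csw} does not extend from multipliers to elements of the space.

\begin{cor}
For every $n\ge1$ there are $g_1,g_2\in H^2_n$ with $|g_1|+|g_2|\ge1$ and $1\notin g_1H^2_n+g_2H^2_n$.
\end{cor}

\noi This includes the dimensions $n\le3$, where the statement for one function is true \cite{rs,chz}.
\end{ex}

\begin{ex}
The loss in Theorem \ref{one} disappears in two natural algebras containing $H^\infty$.

\begin{cor}
Every corona datum in $\bigcup_{p>0}H^p$, or in $\bigcap_{p<\infty}H^p$, generates the unit ideal of that algebra.
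\end{cor}

\noi The first case is immediate. For the second, the solution built in Section \ref{pf1} depends on $p$ only through an integer $N$, and one $N$ serves for all $p\ge1$.
\end{ex}

\section{Classical formulas and estimates}

\noi{\bf Notation.}
Our reference for the ball is \cite{rud}. Let $\sigma$ be the normalized measure on $\Sp=\di\B$, and let $\vp_a$ be the involution of $\B$ that exchanges $0$ and $a$. Put
\[
\delta(z)=1-|z|^2,\quad d(z,\zeta)=|1-\langle z,\zeta\rangle|,\quad\rho(z,\zeta)=|\vp_z(\zeta)|,\quad B(z,r)=\{\rho(z,\cdot)<r\},
\]
so that $1-\rho^2=\delta(z)\delta(\zeta)/d(z,\zeta)^2$. The norms of all forms are taken in the invariant metric $\beta=i\di\dbar\log(1/\delta)$, and $d\lambda=\delta^{-n-1}dV$. For $\zeta\in\B$ and $z\in\overline\B$ set
\[
w(\zeta,z)=\frac{\delta(\zeta)}{1-\langle z,\zeta\rangle},\qquad\kappa=|w|,\qquad I_cF(z)=\int_\B\kappa(\zeta,z)^cF(\zeta)\,d\lambda(\zeta).
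\]
Then $w(a,\vp_a(\xi))=1-\langle\xi,a\rangle$. The invariant Poisson kernel is $P(\zeta,z)=\delta(\zeta)^{-n}\kappa(\zeta,z)^{2n}$, and $P\phi$ is the Poisson integral of $\phi$. We write $\cM$ for the nonisotropic Hardy--Littlewood maximal operator on $\Sp$.

Since $d^{1/2}$ satisfies the triangle inequality and $d(\xi,\cdot)\ge\delta(\xi)/2$, we have
\begin{equation}\label{sub}
\kappa\le2,\qquad d(\zeta,\xi)\,d(\xi,z)\ge\tfrac18\delta(\xi)\,d(\zeta,z),\qquad\kappa(\zeta,\xi)\kappa(\xi,z)\le8\kappa(\zeta,z).
\end{equation}
In particular $\kappa(\zeta,z)$ changes by a bounded factor when either point moves within a ball $B(\cdot,1/2)$. We use the Forelli--Rudin estimates \cite[1.4.10]{rud} freely. They imply that
\begin{equation}\label{shell}
\int_{\{t\le\delta(\zeta)\le2t\}}\kappa(\zeta,z)^{n+1}\rho(\zeta,\xi)^{1-2n}\,d\lambda(\zeta)\le C\qquad(t>0,\ z\in\overline\B,\ \xi\in\B),
\end{equation}
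the part where $\rho<1/2$ being bounded by invariance.

\medskip

\noi{\bf A maximal function.}
Let $X^p$ be as in Theorem \ref{one}. Put $\nu=n$ in the Hardy case and $\nu=n+1+\alpha$ in the Bergman case, so that
\begin{equation}\label{point}
|f(z)|\le C\delta(z)^{-\nu/p}\|f\|_{X^p}.
\end{equation}
Fix an integer $N>2\nu/p$. For $g$ holomorphic near $\overline\B$ define
\[
M(z)=\sup_{\zeta\in\B}\kappa(\zeta,z)^N|g(\zeta)|,\qquad z\in\overline\B.
\]
Then $M\ge|g|$, and \eqref{sub} gives
\begin{equation}\label{slow}
\kappa(\xi,z)^NM(\xi)\le8^NM(z).
\end{equation}

\begin{lem}\label{max}
The norm of $M$ in $L^p(\sigma)$ in the Hardy case, and in $L^p(\delta^\alpha dV)$ in the Bergman case, is at most $C\|g\|_{X^p}$.
\end{lem}

\begin{proof}
In the Hardy case choose $r<p$ with $Nr\ge2n$. For $z\in\Sp$, the inequality $|g|^r\le P(|g|^r)$ and \eqref{sub} give
\[
\kappa(\zeta,z)^{Nr}|g(\zeta)|^r\le C\int_\Sp\frac{\delta(\zeta)^n|g(\eta)|^r}{(\delta(\zeta)+d(z,\eta))^{2n}}\,d\sigma(\eta)\le C\cM(|g|^r)(z),
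\]
and $\cM$ is bounded on $L^{p/r}$. In the Bergman case the sub-mean value inequality gives $M^p\le CI_{Np}(|g|^p)$. We conclude by using $\int\kappa(\zeta,z)^{Np}\delta(z)^\alpha dV(z)\le C\delta(\zeta)^\nu$.
\end{proof}

\medskip

\noi{\bf Carleson measures and square functions.}
Let $\Gamma(z)=\{\zeta:\kappa(\zeta,z)>1/2\}$ for $z\in\Sp$. The set of $z$ with $\zeta\in\Gamma(z)$ has measure comparable to $\delta(\zeta)^n$. We need two standard facts about spaces of homogeneous type, applied to $(\Sp,d,\sigma)$; see \cite{cms,hmmm}.

The first is Carleson's inequality. If $\mu$ is a positive measure on $\B$, then
\begin{equation}\label{carl}
\int_\B P|\phi|\,d\mu\le C\int_\Sp\cM\phi(z)\ \sup_{r>0}\frac{\mu\{d(z,\cdot)<r\}}{r^n}\,d\sigma(z).
\end{equation}

The second is the Littlewood--Paley inequality. Let $\Psi(\zeta,z)$ be a kernel on $\B\times\Sp$ with $\int_\Sp\Psi(\zeta,z)\,d\sigma(z)=0$ and
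\begin{equation}\label{cz}
|\Psi|\le CP,\qquad|\Psi(\zeta,z)-\Psi(\zeta,z')|\le C\Big(\frac{d(z,z')}{\delta(\zeta)}\Big)^{1/2}P(\zeta,z)\quad\text{if }d(z,z')\le\delta(\zeta).
\end{equation}
Then $\phi\mapsto\big(\int_{\Gamma(\cdot)}|\Psi\phi|^2d\lambda\big)^{1/2}$ is bounded on $L^t(\sigma)$ for $1<t<\infty$.

\medskip

\noi{\bf The weighted Koppelman formula.}
Put $b=2n+q(N+n+1)$ and
\[
\theta=-\di_\zeta\log(1-\rho^2)=\frac{\bar\zeta\cdot d\zeta}{\delta(\zeta)}-\frac{\bar z\cdot d\zeta}{1-\langle\zeta,z\rangle}.
\]
The contraction of $\theta$ with $\zeta-z$ equals $\rho^2/w$. The kernel of Berndtsson and Andersson \cite{ba} with section $\theta$ and weight $w^{b-n}$ (see also Charpentier \cite{ch}) is therefore
\[
K(\zeta,z)=w^b\sum_{j=0}^{n-1}c_j\,\rho^{-2(n-j)}\,\theta\wedge(\dbar\theta)^{n-1-j}\wedge\beta(\zeta)^j,
\]
where the $c_j$ are constants and $\dbar$ acts in both variables. For a $(0,l)$-form $f$ with $l\ge1$, let $Kf=\pm\int_\zeta f\wedge K$. With the proper sign, their formula says that $\dbar Kf=f$ whenever $f$ is $\dbar$-closed and smooth on $\overline\B$.

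The sum above is invariant under automorphisms acting on both variables, so it can be estimated at $\zeta=0$. There $|\theta|\le C\rho$, the form $\dbar_\zeta\theta$ is a constant multiple of $\beta$, and $|\dbar_z\theta|\le C(1-\rho^2)^{1/2}$. Hence the part $K_l$ of the kernel that acts on $(0,l)$-forms satisfies
\begin{equation}\label{ker}
|K_1|\le C\kappa^b\rho^{1-2n},\qquad|K_l|\le C\kappa^b\rho^{1-2n}\frac{\sqrt{\delta(\zeta)\delta(z)}}{\delta(\zeta)+\delta(z)}\quad(l\ge2).
\end{equation}

Call a continuous form on $\B$ \emph{admissible} if its norm is $O(\delta^{1/4})$. Forms of positive degree that are smooth on $\overline\B$ are admissible. Let $f$ be an admissible $(0,l)$-form. Summing \eqref{shell} over dyadic shells shows that $Kf$ is admissible if $l\ge2$. It also shows that, if $l=1$, then $Kf$ is continuous on $\overline\B$, with
\begin{equation}\label{bdry}
Kf(z)=c\int_\B w^b\,f\wedge\theta\wedge\beta^{n-1},\qquad z\in\Sp .
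\end{equation}
If moreover $\dbar f=0$ in the sense of currents, then $\dbar Kf=f$. To see this, dilate and mollify $f$, and use dominated convergence.

\section{Estimates for the Koszul complex}

In this section $g$ is holomorphic near $\overline\B$ and $|g|\ge1$. The constants do not depend on $g$, and $0<\ve<1$. Put
\[
v=\log(1+|g|^2),
\]
and let $\Sigma_l$ be the $l$-th elementary symmetric function of the eigenvalues of $i\di\dbar v$ with respect to $\beta$.

\medskip

\noi{\bf The Koszul forms.}
We work in the exterior algebra generated by the $d\bar z_j$ and by symbols $e_1,\dots,e_k$. Let $\iota$ be the antiderivation with $\iota e_j=g_j$ and $\iota\,d\bar z_j=0$. It anticommutes with $\dbar$, and $\iota^2=0$. Set
\[
\omega_0=|g|^{-2}\sum\bar g_je_j,\qquad\omega_l=\omega_0\wedge(\dbar\omega_0)^l.
\]
Then $\iota\omega_0=1$ and $\iota\omega_{l+1}=\dbar\omega_l$, while $\omega_{q+1}=0$ for reasons of degree.

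\begin{lem}\label{forms}
We have $|\omega_1|^2+|\di\omega_1|\le C\Sigma_1$. For $l\ge2$ and $c\ge2n$,
\[
I_{c+N}|\omega_l|\le C_\ve M^\ve I_c\Sigma_1\quad\text{on }\overline\B.
\]
\end{lem}

\begin{proof}
The coefficients of $\omega_l$ are combinations of the forms $d\bar g_{j_1}\wedge\dots\wedge d\bar g_{j_l}$. The factors in these combinations are smooth functions of $g\ne0$, homogeneous of degree $-2l-1$. On the other hand,
\[
i\di\dbar v\ge(1+|g|^2)^{-2}\sum i\,dg_j\wedge d\bar g_j .
\]
Since $|g|\ge1$, the Cauchy--Binet formula gives $|\omega_l|^2\le C\Sigma_l$. Likewise $|\di\omega_1|\le C|g|^{-4}|dg|^2\le C\Sigma_1$.

Let $l\ge2$. If $\Sigma_1\le1$ then $\Sigma_l^{1/2}\le\Sigma_1^{l/2}\le\Sigma_1$, and otherwise $\Sigma_l^{1/2}\le1+\Sigma_l\le\Sigma_1+\Sigma_l$. Thus $|\omega_l|\le C(\Sigma_1+\Sigma_l)$. The Chern--Levine--Nirenberg inequality, applied to $v\circ\vp_\xi$, now gives
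\[
\int_{B(\xi,1/4)}|\omega_l|\,d\lambda\le C\Big(1+\sup_{B(\xi,1/2)}v\Big)^{l-1}\int_{B(\xi,1/2)}\Sigma_1\,d\lambda\le C_\ve M(\xi)^\ve\int_{B(\xi,1/2)}\Sigma_1\,d\lambda.
\]
Multiply by $\kappa(\xi,z)^{c+N}$, use \eqref{slow}, and integrate against $d\lambda(\xi)$.
\end{proof}

\medskip

\noi{\bf The basic pointwise estimate.}

\begin{prop}\label{basic}
There is a solution $h$ for $g$, continuous on $\overline\B$, such that for every $\ve$
\begin{align}
|h|&\le C_\ve M^{q+\ve}\,I_{2n}(1+\Sigma_1)&&\text{on }\B,\label{inside}\\
|h|&\le C_\ve M^{q+\ve}\,\big(1+|K\omega_1|+I_{2n}\Sigma_1\big)&&\text{on }\Sp.\label{outside}
\end{align}
\end{prop}

\begin{proof}
Let $K$ act coefficientwise, and define
\[
f_q=\omega_q,\qquad f_l=\omega_l+\iota Kf_{l+1}\quad(l=q-1,\dots,0).
\]
The $f_l$ with $l\ge1$ are admissible. By descending induction all the $f_l$ are $\dbar$-closed, since $\dbar f_l=\iota\omega_{l+1}-\iota f_{l+1}=0$. Also $\iota f_0=1$. So the coefficients of $f_0$ form a solution $h$, continuous on $\overline\B$.

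Let $f$ be a $(0,l)$-form with $l\ge2$, and let $0\le c\le b$. By \eqref{sub}, \eqref{shell} and \eqref{ker},
\[
\int_\B\kappa(\xi,z)^{c+n+1}|K_l(\zeta,\xi)|\,d\lambda(\xi)\le C\kappa(\zeta,z)^c\sum_{j\ge0}\frac{\sqrt{2^{-j}\delta(\zeta)}}{2^{-j}+\delta(\zeta)}\le C\kappa(\zeta,z)^c .
\]
By the definition of $M$, it follows that
\[
I_{c+n+1+N}|\iota Kf|\le CM\,I_{c+n+1}|Kf|\le CM\,I_c|f|.
\]
We apply this $q-1$ times. By Lemma \ref{forms} and the choice of $b$, we obtain
\begin{equation}\label{tail}
I_b|f_1-\omega_1|\le C_\ve M^{q-1+\ve}I_{2n}\Sigma_1 .
\end{equation}
Now $|h|\le1+C|g||Kf_1|$. On $\Sp$, this together with \eqref{bdry} and \eqref{tail} gives \eqref{outside}. For $z\in\B$, the sub-mean value inequality and \eqref{ker} give
\[
|h(z)|\le C\int_{B(z,1/2)}|h|\,d\lambda\le C+CM(z)\,I_b|f_1|(z).
\]
Since $|\omega_1|\le C(1+\Sigma_1)$ and $I_{2n}1$ is bounded below, \eqref{inside} follows.
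\end{proof}

\medskip

\noi{\bf Boundary estimates.}
Here $\|\cdot\|_t$ is the norm of $L^t(\sigma)$, and $t'$ is the conjugate exponent.

\begin{lem}\label{wolff}
For $2<t<\infty$ we have $\|I_{2n}\Sigma_1\|_t+\|K\omega_1\|_t\le C_t(1+\|v\|_t)$.
\end{lem}

\begin{proof}
The invariant Green function with pole $a$ is at least $c(1-\rho(a,\cdot)^2)^n$. Since $v\ge0$, Green's formula gives
\[
\int_\B(1-\rho(a,\cdot)^2)^n\,\Sigma_1\,d\lambda\le C\,Pv(a).
\]
Let $d\mu=\delta^n\Sigma_1d\lambda$. Taking $a=(1-r)z$, or $a=0$ if $r>1$, we get $\mu\{d(z,\cdot)<r\}\le Cr^n\cM v(z)$ for $z\in\Sp$. Let $\phi$ be smooth on $\Sp$. By \eqref{carl},
\begin{equation}\label{bal}
\int_\Sp|\phi|\,I_{2n}\Sigma_1\,d\sigma=\int_\B P|\phi|\,d\mu\le C\|\phi\|_{t'}\|v\|_t .
\end{equation}
This bounds the first term, in fact for all $1<t<\infty$.

For the second term we use Wolff's argument. By \eqref{bdry},
\[
\int_\Sp\phi\,K\omega_1\,d\sigma=c\int_\B\omega_1\wedge\Theta\phi\wedge\beta^{n-1},\qquad\text{where }\ \Theta\phi(\zeta)=\int_\Sp w^b\theta\,\phi(z)\,d\sigma(z).
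\]
The $(1,0)$-form $\Theta1$ is unitarily invariant, so it is a radial function times $\di|\zeta|^2$. Its norm is $O(\delta^n)$, and the norm of $\di|\zeta|^2$ is comparable to $|\zeta|\delta$. Hence $\Theta1=\di\tau$ for a radial function $\tau=O(\delta^n)$. Define $\Psi$ by
\[
\Theta\phi=\di(\tau P\phi)+\delta^n\Psi\phi .
\]
Then $\Psi1=0$. Since $\di_\zeta P=-nP\theta$, the kernel of $\Psi$ is $\delta^{-n}(w^b\theta-P\,\di\tau+n\tau P\theta)$, which is $O(P)$. If $d(z,z')\le\delta(\zeta)$, then
\[
|\langle\zeta,z-z'\rangle|+|(\bar z-\bar z')\cdot d\zeta|\le C\,d(z,z')^{1/2}d(\zeta,z)^{1/2}.
\]
So when $z$ is replaced by $z'$, the change in $\theta$ and the relative changes in $w$ and $P$ are all $O((d(z,z')/\delta(\zeta))^{1/2})$. Thus \eqref{cz} holds. By the Cauchy--Schwarz inequality on the regions $\Gamma(z)$, Lemma \ref{forms} and \eqref{bal},
\[
\int_\B|\omega_1||\Psi\phi|\,\delta^nd\lambda\le C\int_\Sp(I_{2n}\Sigma_1)^{1/2}\Big(\int_{\Gamma(z)}|\Psi\phi|^2d\lambda\Big)^{1/2}d\sigma(z)\le C\|v\|_{t/2}^{1/2}\|\phi\|_{t'} .
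\]
To the remaining term we apply Stokes' theorem. There is no boundary contribution, because $|\tau\omega_1|=O(\delta^{n+1/2})$ and the invariant area of $\{\delta=r\}$ is $O(r^{-n})$. Therefore
\[
\Big|\int_\B\omega_1\wedge\di(\tau P\phi)\wedge\beta^{n-1}\Big|\le C\int_\B|\di\omega_1|\,P|\phi|\,\delta^nd\lambda\le C\int_\B P|\phi|\,d\mu,
\]
and \eqref{bal} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{one}}\label{pf1}

\noi{\bf Existence of solutions.}

\begin{proof}[Proof of Theorem \ref{one}(a)]
We may assume $|g|\ge1$. The dilates $g(r\,\cdot)$, $r<1$, have norm at most $\|g\|_{X^p}$. By Montel's theorem and Fatou's lemma, it is therefore enough to treat $g$ holomorphic near $\overline\B$ and to bound the solution $h$ of Proposition \ref{basic} in each $X^s$, $s<p/q$, in terms of an upper bound for $\|g\|_{X^p}$. Constants may now depend on that bound.

In the Hardy case, $\|v\|_t\le C_t$ for every finite $t$. So \eqref{outside} and Lemma \ref{wolff} bound $|h|$ on $\Sp$ by $M^{q+\ve}$ times a function that is bounded in every $L^t(\sigma)$. Choose $\ve$ with $s(q+\ve)<p$, and apply H\"older's inequality and Lemma \ref{max}.

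In the Bergman case, \eqref{point} gives $v\le C_\ve\delta^{-\ve}$. Hence
\[
\int_{B(\xi,1/4)}\Sigma_1\,d\lambda\le C\sup_{B(\xi,1/2)}v\le C_\ve\delta(\xi)^{-\ve},
\]
and so $I_{2n}(1+\Sigma_1)\le C_\ve I_{2n}(\delta^{-\ve})\le C_\ve\delta^{-\ve}$. By \eqref{inside}, $|h|\le C_\ve\delta^{-\ve}M^{q+\ve}$. Since $\alpha>-1$, H\"older's inequality and Lemma \ref{max} again give the bound when $\ve$ is small.
\end{proof}

\medskip

\noi{\bf A category argument.}
The next two lemmas serve for both theorems. Let $X$ and $Y$ be any of the spaces $H^p$, $A^p_\alpha$, with their usual norms or quasi-norms. Let $\cU_0$ be the set of $\C^k$-valued maps $g$, holomorphic near $\overline\B$, with $|g|>1$ on $\overline\B$.

\begin{lem}\label{baire}
Suppose that for each $C_0$, every polynomial $g\in\cU_0$ is a limit in $X$ of elements of $\cU_0$ that have no solution with $\|h\|_Y\le C_0$. Then some corona datum in $X$ has no solution in $Y$.
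\end{lem}

\begin{proof}
The closure $\cU$ of $\cU_0$ in $X^k$ is a complete metric space. Its elements satisfy $|g|\ge1$, and the polynomials of $\cU_0$ are dense in it. By Montel's theorem and Fatou's lemma, the set of $g\in\cU$ that have a solution with $\|h\|_Y\le C_0$ is closed. By hypothesis this set has no interior. Now apply Baire's theorem.
\end{proof}

Given $g\in\cU_0$, put $\zeta_0=(1,0,\dots,0)\in\Sp$. Let $A(z)$ be a $k\times(q+1)$ matrix whose first column is $g(z)$ and whose other columns are constant, chosen so that $A(\zeta_0)/|g(\zeta_0)|$ is an isometry.

\begin{lem}\label{insert}
There is $\eta\in(0,1)$ with the following property. Let $y^{(j)}$ be $\C^{q+1}$-valued and holomorphic near $\overline\B$, with $|y^{(j)}|\ge1-\eta$ on $\overline\B$. Suppose that $y^{(j)}\to(1,0,\dots,0)$ in $X$, and uniformly on $\overline\B$ outside each neighborhood of $\zeta_0$. Then $Ay^{(j)}\in\cU_0$ for large $j$, and $Ay^{(j)}\to g$ in $X$. If $h$ is a solution for $Ay^{(j)}$, then $A^Th$ is a solution for $y^{(j)}$.
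\end{lem}

\begin{proof}
There is $c>1$ such that $|A(z)y|\ge c|y|$ for all $y$ and all $z$ near $\zeta_0$. Choose $\eta$ with $c(1-\eta)>1$. Away from $\zeta_0$ we have $Ay^{(j)}\to g$ uniformly. The entries of $A$ are holomorphic near $\overline\B$, so they are multipliers of $X$. The last assertion is clear.
\end{proof}

\medskip

\noi{\bf Sharpness of the exponent.}
We move toward the boundary the usual example showing that the Brian\c con--Skoda exponent is sharp.

\begin{proof}[Proof of Theorem \ref{one}(b)]
The proof of Lemma \ref{baire} produces a residual set of data, so it suffices to check its hypothesis for $X=X^p$ and $Y=X^s$ with a single $s>p/q$. Choose $p_1>p$ and an integer $m\ge2$ such that
\begin{equation}\label{choice}
\frac{q(m-1)}{mp_1}>\frac1s .
\end{equation}
Fix $g\in\cU_0$, and take $A$ and $\eta$ as in Lemma \ref{insert}. For $a\in\B$ put
\[
x=(x_1,\dots,x_n)=w(a,\cdot)^N\vp_a,\qquad L=\delta(a)^{-\nu/(mp_1)},
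\]
\[
y_0=1+\frac\eta qL(x_1+\dots+x_q),\qquad y_j=(Lx_j)^m\quad(1\le j\le q).
\]
At each point, either some $|y_j|$ with $j\ge1$ is at least $1$, or $|y_0|\ge1-\eta$. So $|y|\ge1-\eta$. Moreover
\[
|y-(1,0,\dots,0)|\le C\delta(a)^{-\nu/p_1}\kappa(a,\cdot)^N .
\]
Let $a\to\zeta_0$. The right side tends to zero uniformly away from $\zeta_0$, and its norm is $O(\delta(a)^{\nu/p-\nu/p_1})$. Thus Lemma \ref{insert} applies.

Let $h$ be a solution for $Ay$, and let $f=g\cdot h$ be the first component of $A^Th$. In the variable $\xi=\vp_a(z)$ we have $x=(1-\langle\xi,a\rangle)^N\xi$. Hence $x$ maps a neighborhood of $a$ in $B(a,1/2)$ biholomorphically onto a polydisk whose radius does not depend on $a$. On that polydisk,
\[
f\equiv1/y_0\mod(x_1^m,\dots,x_q^m).
\]
So the Taylor coefficient of $(x_1\cdots x_q)^{m-1}$ in $f$ has modulus at least $(\eta L/q)^{q(m-1)}$. By Cauchy's estimate and \eqref{point},
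\[
\|h\|_{X^s}\ge c\|f\|_{X^s}\ge c'L^{q(m-1)}\delta(a)^{\nu/s},
\]
with $c,c'>0$ independent of $a$ and $h$. By \eqref{choice} the right side tends to infinity.
\end{proof}

\section{Proof of Theorem \ref{two}}

\noi{\bf Reduction to the disk.}
A function of $z_1$ lies in $A^p_\alpha(\B)$ if and only if it lies in $A^p_{\alpha+n-1}(\D)$, and restriction to the $z_1$-axis maps the first space into the second. This follows by integrating $|R^mf|^p$ in the other variables and using subharmonicity. When $n\ge2$, the same holds for $H^p(\B)$ and $A^p_{n-2}(\D)$. So we may assume that $n=1$ and $k=2$, and that $X$ is $H^p$ or $A^p_\alpha$ with $\alpha>-2$.

For $A^p_\alpha$, fix $m\ge0$ with $\alpha+mp>-1$, define the norm by means of $f^{(m)}$ and the lower Taylor coefficients, and put $\gamma=-(\alpha+1)/p$. For $H^p$ put $m=\gamma=0$. Let $M_p(f,r)$ be the $L^p$ mean of $f$ on the circle $|z|=r$, and set
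\[
[f]_j=j^{\gamma-m}M_p(f,1-1/j).
\]
Since these means increase with $r$,
\begin{equation}\label{means}
[f^{(m)}]_j\le C\|f\|_X,\qquad[f^{(i)}]_j\le o(1)\,\|f\|_X\quad(i<m,\ j\to\infty).
\end{equation}
For the second bound, note that $f^{(i)}\in A^p_{\alpha+ip}\subset A^p_{\alpha'}$ for some $\alpha'$ with $-1<\alpha'<\alpha+mp$.

For $g\in\cU_0$ define
\[
\Lambda(g)=\inf\Big\{\big\|\,|h|/|g|\,\big\|_{L^\infty(\T)}:\ h\text{ is a bounded solution for }g\Big\}.
\]
This number is unchanged by automorphisms of $\D$ and by unitary maps of $\C^2$.

\medskip

\noi{\bf Data with large $\Lambda$.}

\begin{thm}[Treil \cite{t02}]\label{treil}
There is $c>0$ such that, for arbitrarily small $\ve>0$, there are finite Blaschke products $B_1,B_2$ with $|B_1|+|B_2|\ge\ve$ on $\D$ for which every bounded solution has supremum norm at least $c\,\ve^{-2}\log\log(1/\ve)$.
\end{thm}

\begin{lem}\label{dense}
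Every neighborhood in $X$ of a polynomial $g\in\cU_0$ contains rational maps in $\cU_0$ for which $\Lambda$ is arbitrarily large.
\end{lem}

\begin{proof}
Take $A$ and $\eta$ as in Lemma \ref{insert}. The map $E=2(B_1,B_2)/\ve$ satisfies $|E|>1$ and $\Lambda(E)\ge c\log\log(1/\ve)$. After a unitary map of $\C^2$, we may assume $E(-1)=(L,0)$ with $L>1$. Put
\[
y=\chi E,\qquad\chi=1-\Big(1-\frac1L\Big)\Big(\frac{1-z}2\Big)^j .
\]
Then $1/L\le|\chi|\le2$ and $y(-1)=(1,0)$. Near $-1$ we have $|E|\ge(1-\eta)L$, and away from $-1$ we have $\chi\to1$ uniformly as $j\to\infty$. Fix $j$ so large that $|y|\ge1-\eta$. If $h$ is a solution for $y$, then $\chi h$ is a solution for $E$. Hence $\Lambda(y)\ge\Lambda(E)/4$.

Let $y_r(z)=y\big(\frac{z-r}{1-rz}\big)$ for $0<r<1$. By the chain rule, for each $i\ge0$,
\[
\big|(y_r-(1,0))^{(i)}(z)\big|\le C\frac{1-r}{|1-rz|^{i+1}}\le\frac{C'}{|1-z|^i},
\]
with constants independent of $r$. Since $\alpha>-2$, the function $|1-z|^{-mp}\delta^{\alpha+mp}$ is integrable. By dominated convergence, $y_r\to(1,0)$ in $X$ as $r\to1$, and the same is clear for $H^p$. Thus Lemma \ref{insert} applies. Finally, on $\T$ we have $|A^Th|/|y_r|\le\|A\|_\infty^2|h|/|Ay_r|$, so that $\Lambda(Ay_r)\ge\Lambda(y)/\|A\|_\infty^2$.
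\end{proof}

\medskip

\noi{\bf From the supremum norm to $L^p$.}
The next lemma combines Bonsall's theorem with the familiar truncation by an outer function (see \cite{kis}).

\begin{lem}\label{dist}
Let $u\in L^\infty(\T)$ and $0<p<\infty$. There is $a\in\D$ such that
\[
\|(u+\psi)\circ\vp_a\|_p\ge c_p\operatorname{dist}(u,H^\infty)\qquad\text{for all }\psi\in H^p,
\]
where $c_p>0$ depends only on $p$.
\end{lem}

\begin{proof}
We may assume that the distance is $1$ and that $\|u\|_\infty\le2$. By Nehari's theorem the Hankel operator with symbol $u$ has norm $1$. By Bonsall's theorem \cite{bon} this norm can be tested, up to an absolute constant, on normalized reproducing kernels. So after composing $u$ with some $\vp_a$ we have $\operatorname{dist}_{L^2}(u,H^2)\ge c$. This settles the case $p\ge2$.

Let $p<2$, $\psi\in H^p$ and $\ve=\|u+\psi\|_p^p$. Let $F$ be outer, with $F(0)>0$ and $|F|=\min(1,3/|\psi|)$ on $\T$. Where $|\psi|>3$ we have $|u+\psi|\ge|\psi|/3$, so
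\[
\|1-F\|_2^2\le2(1-F(0))\le2\int_\T\log^+(|\psi|/3)\,d\sigma\le C_p\ve .
\]
Also $|(u+\psi)F|\le\min(5,|u+\psi|)$. Now $\psi F\in H^\infty$ and $u+\psi F=(u+\psi)F+u(1-F)$. Therefore $c^2\le\|u+\psi F\|_2^2\le C_p'\ve$.
\end{proof}

\medskip

\noi{\bf Perturbations of high frequency.}

\begin{prop}\label{test}
Let $g\in\cU_0$ be rational and let $t>0$. There are $G_j\in\cU_0$, defined for large $j$, with
\[
\limsup_{j\to\infty}\|G_j-g\|_X\le Ct
\]
and with the following property. If infinitely many $G_j$ have a solution of $X$-norm at most $C_0$, then
\[
t\,(\Lambda(g)-1)\le C(1+C_0).
\]
The constant $C$ depends only on $X$.
\end{prop}

\begin{proof}
Let $g_i^*(z)=\overline{g_i(1/\bar z)}$, and let $B$ be a finite Blaschke product that cancels the poles of $g_1^*$ and $g_2^*$ in $\D$. Let $O$ be the outer function with $|O|=|g|$ on $\T$. By the Fej\'er--Riesz theorem it is rational and has no zeros or poles on $\overline\D$. Put
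\[
W=\frac BO(-g_2^*,g_1^*),\qquad J=\frac{(-g_2,g_1)\cdot W}{O}.
\]
On $\T$, the vector $W$ has length one and is orthogonal to $g$, and $|J|=1$. So $J$ is a finite Blaschke product.

Fix a bounded solution $h_0$ for $g$, and let $u=\bar J\,(h_0\cdot W)/O$ on $\T$. The solutions for $g$ are the maps $h=h_0+\psi(-g_2,g_1)$ with $\psi$ holomorphic, and they satisfy
\begin{equation}\label{param}
h\cdot W/O=h_0\cdot W/O+J\psi .
\end{equation}
For bounded $\psi$, Pythagoras' theorem gives $|h|^2/|g|^2=|g|^{-4}+|u+\psi|^2$ on $\T$. Hence $\operatorname{dist}(u,H^\infty)\ge\Lambda(g)-1$. Take $a$ from Lemma \ref{dist} and let $V=(\vp_a')^{1/p}W$. Then $\|V\|_{H^p}=1$. If $h\cdot V/O\in H^p$, then $\psi\in H^p$ by \eqref{param}. So the lemma and a change of variables give
\begin{equation}\label{lower}
\|h\cdot V/O\|_{H^p}\ge c_p(\Lambda(g)-1)\qquad\text{for every solution $h$ for $g$}.
\end{equation}

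We now define
\[
G_j=g+t\,j^{-\gamma}z^jV .
\]
Since $V$ is nonzero and orthogonal to $g$ on $\T$, there is an annulus $r_0\le|z|\le1$ on which $|g+cV|>1$ for all $c\in\C$. On $|z|\le r_0$ we have $G_j\to g$ uniformly. Thus $G_j\in\cU_0$ for large $j$. Next,
\[
(z^jV)^{(m)}=j^mz^{j-m}\big(V+O(1/j)\big)\quad\text{on }\overline\D,
\]
and $M_p(V,r)\le1$. Integrating in $r$ gives $\limsup\|G_j-g\|_X\le Ct$.

Suppose that $H_j$ is a solution for $G_j$ with $\|H_j\|_X\le C_0$, for infinitely many $j$. Along a subsequence, $H_j$ converges locally uniformly to a solution $h$ for $g$. Put $\Phi_j=H_j\cdot V/O$ and $\Phi=h\cdot V/O$. The equation $G_j\cdot H_j=1$ reads
\[
t\,j^{-\gamma}z^j\Phi_j=\frac1O-H_j\cdot\frac gO .
\]
Differentiate $m$ times and apply $[\,\cdot\,]_j$ to both sides.

On the right we have $|g/O|\le1$ and $|1/O|\le1$ on $\D$. By Leibniz's rule and \eqref{means}, every term in which a derivative falls on $g/O$ or on $1/O$ tends to zero. So the upper limit of the right side is at most $C(1+C_0)$, with $C$ independent of $g$.

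On the left, $(z^j\Phi_j)^{(m)}=j^mz^{j-m}\tilde\Phi_j$, where $\tilde\Phi_j$ is holomorphic and tends to $\Phi$ locally uniformly. For fixed $r<1$ and large $j$, the left side is therefore
\[
t\,(1-1/j)^{j-m}M_p(\tilde\Phi_j,1-1/j)\ge\tfrac t3\,M_p(\tilde\Phi_j,r).
\]
Letting $j\to\infty$ and then $r\to1$, we find $t\|\Phi\|_{H^p}\le C(1+C_0)$. Now apply \eqref{lower}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{two}]
We check the hypothesis of Lemma \ref{baire} with $Y=X$. Fix $C_0$ and a polynomial $g\in\cU_0$, and let $t>0$ be small. By Lemma \ref{dense} there is a rational $\tilde g\in\cU_0$ with
\[
\|\tilde g-g\|_X<t\qquad\text{and}\qquad t\,(\Lambda(\tilde g)-1)>C(1+C_0).
\]
Apply Proposition \ref{test} to $\tilde g$. For large $j$, the datum $G_j\in\cU_0$ lies within $O(t)$ of $g$ and has no solution of norm at most $C_0$. Since $t$ is arbitrary, the theorem follows.
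\end{proof}

\begin{thebibliography}{99}

\bibitem{amar} E. Amar, \emph{On the corona problem}, J. Geom. Anal. 1 (1991).

\bibitem{ab} E. Amar and J. Bruna, \emph{On $H^p$-solutions of the Bezout equation in the ball}, J. Fourier Anal. Appl., Kahane special issue (1995).

\bibitem{abn} E. Amar, J. Bruna and A. Nicolau, \emph{On $H^p$-solutions of the Bezout equation}, Pacific J. Math. 171 (1995).

\bibitem{ac} M. Andersson and H. Carlsson, \emph{Estimates of solutions of the $H^p$ and BMOA corona problem}, Math. Ann. 316 (2000).

\bibitem{ba} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982).

\bibitem{bon} F. F. Bonsall, \emph{Boundedness of Hankel matrices}, J. London Math. Soc. 29 (1984).

\bibitem{chz} G. Cao, L. He and S. Zhang, \emph{The reciprocal problem on weighted Bergman spaces}, arXiv:2609.19896.

\bibitem{car} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. 76 (1962).

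\bibitem{ch} Ph. Charpentier, \emph{Formules explicites pour les solutions minimales de l'\'equation $\dbar u=f$ dans la boule et dans le polydisque de $\C^n$}, Ann. Inst. Fourier 30 (1980).

\bibitem{cms} R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985).

\bibitem{csw} \c S. Costea, E. Sawyer and B. Wick, \emph{The corona theorem for the Drury--Arveson Hardy space and other holomorphic Besov--Sobolev spaces on the unit ball in $\C^n$}, Anal. PDE 4 (2011).

\bibitem{hmmm} S. Hofmann, D. Mitrea, M. Mitrea and A. Morris, \emph{$L^p$-square function estimates on spaces of homogeneous type and on uniformly rectifiable sets}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem{hor} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967).

\bibitem{kis} S. V. Kislyakov, \emph{Interpolation of $H^p$-spaces: some recent developments}, Israel Math. Conf. Proc. 13 (1999).

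\bibitem{pwy} W. Pan, Z. Wang and J. Yu, \emph{Two-generator corona counterexamples on products of domains with $C^2$ boundary}, arXiv:2612.51175.

\bibitem{rs} S. Richter and J. Sunkes, \emph{Hankel operators, invariant subspaces, and cyclic vectors in the Drury--Arveson space}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{rud} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem{skoda} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).

\bibitem{t02} S. Treil, \emph{Estimates in the corona theorem and ideals of $H^\infty$: a problem of T. Wolff}, J. Anal. Math. 87 (2002).

\bibitem{t07} S. Treil, \emph{The problem of ideals of $H^\infty$: beyond the exponent $3/2$}, J. Funct. Anal. 253 (2007).

\bibitem{zz} R. Zhao and K. Zhu, \emph{Theory of Bergman spaces in the unit ball of $\C^n$}, M\'em. Soc. Math. Fr. 115 (2008).

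\end{thebibliography}

\end{document}
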